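\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\cl}{cl}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Cc}{\widehat{\mathbb C}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Ka}{\mathscr K_{\mathrm{attr}}}
\newcommand{\Ga}{\mathscr G_{\mathrm{attr}}}
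\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}

\title[Compactness and tuning for entire maps]{A bounded image theorem for entire maps: compactness of transcendental Bers slices, and tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drach, Mukherjee and Pardo-Sim\'on combined hyperbolic transcendental entire maps with Fuchsian groups along an attracting basin. They asked whether the resulting correspondences form a pre-compact family as the group ranges over its Teichm\"uller space. We prove that they do. Every limit is a transcendental correspondence that retains the dynamics of the entire map. In place of the basin, it contains a quasiconformal copy of the group side of a correspondence in the closure of the algebraic Bers slice.

The proof rests on an analogue, for entire maps, of Thurston's bounded image theorem. This theorem also shows that a primitive cycle of basins of such an entire map can be tuned by arbitrary polynomials with connected Julia sets, and even by arbitrary continua, with uniform bounds. No assumption is made on the order of growth or on the number of singular values.
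\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The deformation theory of Kleinian groups has two basic compactness theorems. The theorem of Bers \cite{Ber70} applies when an invariant component of the domain of discontinuity is left undeformed, and it follows from the compactness of univalent functions. Thurston's theorem on acylindrical manifolds \cite{Thu86} needs no such component and lies much deeper. Its companion, the \emph{bounded image theorem}, says that however the boundary of such a manifold is deformed, the complement of a component of the domain of discontinuity changes by a bounded amount; see \cite{Kent}.

Correspondences that combine a polynomial with a Fuchsian group go back to Bullett and Penrose \cite{BP}. Fixing the polynomial $z^d$ and varying the group gives an algebraic Bers slice \cite{MM}, which is pre-compact \cite{LMMa}. As in the theorem of Bers, one side of the limit set is never deformed.

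Drach, Mukherjee and Pardo-Sim\'on \cite{DMP} recently replaced the polynomial by a transcendental entire map, with the group acting in a bounded attracting basin. They close with a question \cite[Question~6.9]{DMP}: is the resulting slice pre-compact, in such a way that the limits combine the entire map with Bers boundary groups? Here the preimages of the basin may be dense in the plane, and the degree is infinite. So the problem is of Thurston's type. In this paper we prove a bounded image theorem for entire maps, and deduce from it the pre-compactness of the slice and a tuning theorem.

\subsection{Correspondences and insertions}

Let $\mathscr K$ be the class of hyperbolic transcendental entire maps that have no finite asymptotic values, and for which the number of critical points in a Fatou component, counted with multiplicity, is uniformly bounded. As in \cite{DMP}, $\Ka(d)$ consists of the maps in $\mathscr K$ with a marked invariant Fatou component $U$ of degree $d\ge2$. An example is $\frac\pi2\sin^dz$, with $U\ni0$. We write $\Ga(d)$ for the class of genus zero Fuchsian lattices of \cite[Definition~3.7]{DMP}. Each $G\in\Ga(d)$ comes with a factor Bowen--Series map $F_G$, which has degree $d$ on the circle.

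Put $\eta(z)=1/z$, $\C_*=\C\sm\{0\}$ and $\D^*=\Cc\sm\overline\D$. For a meromorphic function $h$, let $\fC_h$ be the correspondence
\[
(z,w)\in\fC_h\iff\frac{h(w)-h(\eta(z))}{w-\eta(z)}=0.
\]
Given $f\in\Ka(d)$ and $G\in\Ga(d)$, the surgery of \cite[Theorem~4.1]{DMP} replaces $f|_U$ by $F_G$ and turns $U$ into a Jordan domain $\tilde U$. The result is described by a meromorphic function $\fh_G$ \cite[Theorem~5.1]{DMP}, and $\fC_{\fh_G}$ is the combination of $f$ and $G$. The surgery involves auxiliary choices, which we leave arbitrary. We normalize by an affine map so that $0\in\cl\tilde U$ and $\diam\tilde U=1$. With $z^d$ in place of $f$, one obtains a rational map $R_G$ of degree $d+1$ \cite{MM,LLM}.

We will replace basins by much more general objects. A non-empty union $\cU$ of cycles of Fatou components of $f\in\mathscr K$ is \emph{primitive} if its members have pairwise disjoint closures. A single invariant component is always primitive. For $U\in\cU$ put $U^*=f(U)$ and $d_U=\deg f|_U$. Let $\overline\cU$ be the union of the closures of the members of $\cU$, and let
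\[
Z=\C\sm\bigcup_{n\ge0}f^{-n}(\overline\cU).
\]

\begin{defn}[Insertion]\label{Def:Ins}
For $U\in\cU$, let $L_U\subset\C$ be a full non-degenerate continuum, and let $\beta_U\colon\D^*\to\Cc\sm L_U$ be a conformal isomorphism fixing $\infty$. An \emph{insertion} of these data into $f$ consists of quasiconformal homeomorphisms $\chi_U$ of $\C$, with the sets $\chi_U(L_U)$ pairwise disjoint, and a holomorphic map $g\colon\C\sm\bigcup\chi_U(L_U)\to\C$ with an essential singularity at $\infty$, such that:
\begin{enumerate}
\item $g\circ\chi_U\circ\beta_U(\zeta)=\chi_{U^*}\circ\beta_{U^*}(\zeta^{d_U})$ for $|\zeta|>1$ close to $1$;
\item $f|_Z$ is conjugate to the restriction of $g$ to the set of points that never reach $\bigcup\chi_U(L_U)$, by a homeomorphism that is conformal on $\Int Z$.
\end{enumerate}
The insertion is \emph{hybrid} if $\bar\partial\chi_U=0$ almost everywhere on $L_U$.
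\end{defn}

\subsection{Statement of the main results}

\begin{mainthm}
Let $f\in\Ka(d)$, let $\cU=\{U\}$, and let $(G_k)$ be any sequence in $\Ga(d)$. Along a subsequence, $\fh_{G_k}$ converges locally uniformly to a transcendental meromorphic function $\fh$ whose only pole is a simple pole at $0$, and $R_{G_k}$, suitably normalized, converges to a rational map $R$ of degree $d+1$. Moreover, there are a compact set $\pmb M\subset\C_*$ and a set $\pmb{\mathcal R}_0\subset\C_*$ such that:
\begin{enumerate}
\item $\C_*$ is the disjoint union of the grand orbit of $\pmb M$ under $\fC_\fh$ and the fully invariant set $\pmb{\mathcal R}_0\cup\eta(\pmb{\mathcal R}_0)$.
\item A forward branch of $\fC_\fh$ preserves $\pmb{\mathcal R}_0$ and is conjugate there to $f|_Z$, by a homeomorphism that is conformal on $\Int Z$.
\item The restriction of $\fC_\fh$ to $\pmb M\times\pmb M$ is conjugate to the restriction of $\fC_R$ to the complement of the two disks on which $\fC_R$ is modeled on $z^d$ and its inverse. The conjugacy is a quasiconformal homeomorphism of $\Cc$, with dilatation bounded in terms of $f$ alone.
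\end{enumerate}
\end{mainthm}

\begin{rem}
This settles the compactness part of \cite[Question~6.9]{DMP}, and shows that $f$ survives in every limit. Since $(G_k)$ is arbitrary, every point in the closure of the algebraic slice occurs in (3). Thus the group sides of the transcendental and algebraic limits are the same up to quasiconformal conjugacy. We do \emph{not} prove that the algebraic limits are matings with Kleinian groups. That problem \cite[Question~1.2]{LMMa}, which no longer involves $f$, is what remains of the question.
\end{rem}

The bounds behind the Main Theorem make no use of the group, and they give the following result.

\begin{thm}[Tuning]\label{Thm:Tuning}
Let $f\in\mathscr K$ and let $\cU$ be primitive. Every family $(L_U,\beta_U)_{U\in\cU}$ has a hybrid insertion $g$ into $f$, with the dilatations of the maps $\chi_U$ bounded in terms of $f$ alone.

If there are polynomials $P_U$ with $P_U\circ\beta_U(\zeta)=\beta_{U^*}(\zeta^{d_U})$, then $g$ extends to a transcendental entire function, and $g\circ\chi_U=\chi_{U^*}\circ P_U$ near $L_U$. In particular, every $f\in\Ka(d)$ can be tuned by every polynomial of degree $d$ with connected Julia set.
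\end{thm}

\begin{cor}\label{Cor:Carpet}
Suppose that the periodic Fatou components of $f\in\mathscr K$ have pairwise disjoint closures, as they do when $J(f)\cup\{\infty\}$ is a Sierpi\'nski carpet. Then every sequence of entire functions quasiconformally conjugate to $f$ has a subsequence that converges, after affine conjugations, to a transcendental entire function.
\end{cor}

\subsection{Connections with earlier work}

Tuning is due to Douady and Hubbard \cite{DH}. For primitive postcritically finite hyperbolic polynomials of any degree, its existence was proved by Shen and Wang \cite{SW}. Corollary~\ref{Cor:Carpet} is the analogue, in the class $\mathscr K$, of McMullen's conjecture that carpet hyperbolic components of rational maps are bounded \cite{McM}; see \cite{DL} for components of disjoint type. Carpet Julia sets of entire functions are studied in \cite{SY}, and hyperbolic components in a one-parameter cosine family in \cite{QW}. For recent work on Thurston's algorithm and on the near-degenerate regime for transcendental maps, see \cite{vS,NDR}; we use nothing from these papers. Luo, Mj and Mukherjee \cite{LMMb} have mated polynomials with Bers boundary groups of closed surfaces, using different circle maps. With their circle maps, Theorem~\ref{Thm:Tuning} combines entire maps with these groups too (Corollary~\ref{Cor:Klein}).

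Our a priori bound comes from spreading a curve over many disjoint lifts. For maps of finite degree, this mechanism appears in work of Kahn \cite{Kahn} and D.~Thurston \cite{DT}. The finite set $\cN$ of Lemma~\ref{Lem:Many} is a version of Nekrashevych's nucleus \cite{Nek}. The difficulty specific to entire maps is that a neighborhood of $\infty$ lifts to tracts, which could a priori drift apart during a degeneration. Lemmas~\ref{Lem:Rec} and~\ref{Lem:Per} deal with this.

\subsection{Organization of the paper}

Section~\ref{Sec:Branches} contains combinatorial facts about the undeformed map. In Section~\ref{Sec:Bounds} we use them to bound extremal lengths for all deformations, and in Section~\ref{Sec:BI} we deduce the bounded image theorem. Section~\ref{Sec:Limits} describes limits of deformations. Theorem~\ref{Thm:Tuning} is proved in Section~\ref{Sec:Tuning}, and the Main Theorem in Section~\ref{Sec:Corr}.

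\section{Inverse branches of hyperbolic entire maps}\label{Sec:Branches}

From now on, $f\in\mathscr K$ and a primitive family $\cU$ are fixed. Constants $C,c>0$ depend only on these data unless we say otherwise. In this section we show how to follow curves by chains of inverse branches of $f^n$.

\subsection{Holes}

We use the following facts from \cite[Theorem~1.2, Corollaries~1.8 and~1.11, Propositions~2.1 and~2.2]{BFR}. The Fatou components of $f$ are bounded quasidisks, and $f$ maps them properly onto one another with uniformly bounded degree. The Julia set is locally connected, so their spherical diameters tend to zero. Finitely many components $V_1,\dots,V_s$, including all periodic ones, meet the postsingular set. Write $f(V_i)=V_{i^*}$ and $d_i=\deg f|_{V_i}$. There are closed analytic Jordan disks $\Delta_i\subset V_i$ whose interiors cover the postsingular set and satisfy $f(\Delta_i)\subset\Int\Delta_{i^*}$. If $W=\C\sm\bigcup\Delta_i$, then $f\colon f^{-1}(W)\to W$ is a covering that expands the hyperbolic metric of $W$ by a factor at least $\lambda>1$.

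We have $s\ge2$, since otherwise $f^{-1}(\partial\Delta_1)$ would contain an unbounded curve. We may assume that $0\in\Delta_1$.

Call a Fatou component \emph{active} if it is eventually mapped into $\cU$, and \emph{passive} otherwise. Distinct active components have disjoint closures. Indeed, if two of them share a boundary point $z$, then by primitivity some $f^n$ maps both onto the same $U\in\cU$. As $f^n$ is injective near $z$ and $U$ is a Jordan domain, the two components coincide.

Define the \emph{holes} by $K_i=\overline{V_i}$ if $V_i$ is active, and $K_i=V_i\cap f^{-1}(\Delta_{i^*})$ if $V_i$ is passive. They are disjoint closed Jordan disks with $\Delta_i\subset\Int K_i$. Put
\[
X=\C\sm\bigcup K_i,\qquad X_n=f^{-n}(X)\subset X.
\]
The components of $\C\sm X_n$ are the \emph{$n$-holes}. They form a locally finite family of closed Jordan disks. Each is the closure of an active component or lies in a passive component, and we call it active or passive accordingly.

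\subsection{Branches, tiles and chains}

Let $\pi\colon\tilde W\to W$ be the universal covering, with deck group $\Gamma$ and hyperbolic distance $d_W$. Then $\tilde X=\pi^{-1}(X)$ is the universal cover of $X$. A \emph{branch of order $n\ge1$} is a holomorphic map $F\colon\tilde W\to\tilde W$ with $f^n\circ\pi\circ F=\pi$. It is determined by its value at one point, and it contracts $d_W$ by $\lambda^{-n}$. It maps $\tilde X$ onto $\pi^{-1}(X_n)$, a set that is connected because paths can be pushed off the $n$-holes. Hence any two branches of order $n$ satisfy $F'=F\gamma$ for some $\gamma\in\Gamma$.

The \emph{class} of $F$ is $\Gamma F$. For each $x$, the map $\Gamma F\mapsto\pi F(x)$ is a bijection from the classes of order $n$ onto $f^{-n}(\pi(x))$.

Choose $R_0$ so that all holes lie in $\{|z|<R_0\}$, and let $B$ be a component of $\pi^{-1}(\{|z|\ge R_0\})$. Put $\ell_0=\partial B$, and for $i\ge1$ let $\ell_i$ be a component of $\pi^{-1}(\partial K_i)$. Let $c_i$ generate the stabilizer of $\ell_i$; for $i\geq1$ we take the generator that moves along $\ell_i$ with $\tilde X$ on the left. An index $i$ is \emph{tame} if $i=0$ or $V_i$ is passive.

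Let $X^c=\overline X\cap\{|z|\le R_0\}$. Choose a bounded, relatively open set $\Omega\subset\pi^{-1}(X^c)$ with $\pi(\Omega)=X^c$ and $\ell_i\subset\langle c_i\rangle\Omega$ for all $i$. The set $S=\{\gamma\in\Gamma:\gamma\Omega\cap\Omega\ne\emptyset\}$ is finite. We call $F(\Omega)$ the \emph{tile} of $F$. The tiles of a given order form a locally finite family.

A branch $F$ is \emph{principal} if $F(x)\in B$ for all $x\in B$ with $|\pi(x)|$ sufficiently large. Let $\cP$ be the set of principal branches. Since $\pi F(x)\to\infty$ as $\pi(x)\to\infty$, every class meets $\cP$. The set $\cP$ is invariant under multiplication by $c_0$ on either side.

\begin{lemma}\label{Lem:Rays}
There is $r>0$ such that $F(\Omega\cup B)$ lies within distance $r$ of $B$ for every principal branch $F$, of any order.
\end{lemma}

\begin{proof}
If $F$ has order one, then $\pi F$ maps $B$ homeomorphically onto a component of $f^{-1}(\{|z|\ge R_0\})$. All but finitely many of these components avoid $\{|z|\le R_0\}$, and for them $F(B)\subset B$. For the others, $F(B)\sm B$ is relatively compact, and is determined up to powers of $c_0$. So $F(B)$ lies within a fixed distance $r_1$ of $B$. A principal branch of order $n$ is a composition of $n$ principal branches of order one, so it maps $B$ to within distance $r_1\sum_{j\ge0}\lambda^{-j}$ of $B$. Finally, $\Omega$ is bounded.
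\end{proof}

\begin{defn}[Chain]
A \emph{chain} is a sequence $F_0,\dots,F_l$ of branches of the same order such that, for each $j$, either $F_{j+1}\in F_jS$, or $F_{j+1}\in F_j\langle c_i\rangle$ for some tame $i$.
\end{defn}

\begin{lemma}\label{Lem:Chain}
Let $F,F'$ be branches of order $n$ with $F'\notin F\langle c_0\rangle$. Let $\alpha$ be a path in $\pi^{-1}(\overline X)$ from $F(\Omega\cup B)$ to $F'(\Omega\cup B)$ whose projection avoids the interiors of the active $n$-holes. Then there is a chain from $F\langle c_0\rangle$ to $F'\langle c_0\rangle$ all of whose tiles meet $\alpha$.
\end{lemma}

\begin{proof}
Let $A$ be the compact set of parameters $t$ with $f^n\pi\alpha(t)\in X^c$. For $t\in A$, the point $\alpha(t)$ lies in a tile, and this tile contains $\alpha(t')$ for all nearby $t'\in A$. If the tiles of $F_1$ and $F_2$ intersect, then $F_2\in F_1S$.

On a gap of $A$, the path $\pi\alpha$ runs in a set $H$ that is a passive $n$-hole or a component of $f^{-n}(\{|z|\ge R_0\})$. The set $H\cap W$ is simply connected or deformation retracts onto $\partial H$. So $\alpha$ sends both ends of the gap to one component of $\pi^{-1}(\partial H)$. This component has the form $F_1(\ell_i)$ with $i$ tame, and it is covered by the tiles of $F_1\langle c_i\rangle$. An initial gap ends on $F(\ell_0)$, and a final gap starts on $F'(\ell_0)$. By compactness, finitely many such steps cross $A$.
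\end{proof}

\subsection{Two supplies of chains}

The first supply uses primitivity. It is essential that the set $\cN$ below does not depend on $m$.

\begin{lemma}[Many disjoint chains]\label{Lem:Many}
There are finite sets $\Sigma\subset\cN\subset\Gamma$, with $1\in\cN$ and with $\Sigma\cup\{c_0\}$ generating $\Gamma$, that have the following property. For every $m$ there is $n$ such that, for each $a\in\Sigma$, there are $m$ chains of order $n$ from $\cP$ to $a\cP$, with all members in $\cN\cP$, and with no class occurring in two of them.
\end{lemma}

\begin{proof}
Collapse the closure of each active component to a point. By Moore's theorem the quotient of $\Cc$ is a sphere, and the quotient map is a homotopy equivalence over every open set \cite{Dav}. In the image of $X$, take a standard system of simple arcs that start and end very close to $\infty$, one going around each hole. Thicken each arc to an embedded closed rectangle, foliated by parallel arcs.

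The preimage in $X$ of such a rectangle lifts to a compact set $E\subset\tilde X$, running from $B$ to $aB$ for some $a\notin\langle c_0\rangle$. These elements $a$ form $\Sigma$. All but countably many leaves of the rectangle miss the collapsed sets. They give pairwise disjoint arcs in $X$ that avoid the closures of all active components. Fatou components close to $\infty$ are spherically small. So we may shorten the arcs to have endpoints in $J(f)$, hence in every $X_n$, while their lifts to $E$ still have endpoints in $B$ and $aB$, at distance more than $r$ from the boundaries of these sets.

Take $m$ of the arcs, and choose $n$ so large that no projected tile of order $n$ meets two of them. By Lemma~\ref{Lem:Rays}, each lifted arc starts in $F(\Omega\cup B)$ for some $F\in\cP$, and ends in $F'(\Omega\cup B)$ for some $F'\in a\cP$. Lemma~\ref{Lem:Chain} gives the $m$ chains. If a member lies in $\gamma\cP$, then $\gamma B$ comes within distance $r$ of $E$, again by Lemma~\ref{Lem:Rays}. This holds for only finitely many cosets $\gamma\langle c_0\rangle$, and we let $\cN$ contain a representative of each.
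\end{proof}

The second supply uses the fact that the domain of $f$ is the whole plane.

\begin{lemma}[Cheap chains near infinity]\label{Lem:Rec}
Let $F,F'$ be principal branches of order $n$, and let $\eps>0$. There is a finite family of chains $F=F_0,\dots,F_l=F'$, whose first and last steps are powers of $c_0$, with the following property. For every function $w\ge0$ on the classes of order $n$, some chain of the family satisfies
\[
\sum_{0<j<l}w(F_j)\le\eps\Big(\sum w^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $F$ and $F'$. We may assume that $F'\notin F\langle c_0\rangle$ and $\sum w^2=1$. Fix $x_*\in\tilde X$. Identify the class of a branch $F_1$ with $v=\pi F_1(x_*)$, and put $\delta_v=|(\log\pi F_1)'(x_*)|$. Recall that $0\notin W$. By the Koebe theorems, $\delta_v\le C$, and $|(\log\pi F_1)'|\asymp\delta_v$ on any fixed compact set. The images under $\pi F_1$ of a small disk about $x_*$ are disjoint for different classes. Comparing cylindrical areas, we get
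\begin{equation}\label{Eq:Area}
\sum_{T/2\le\log|v|\le3T}\delta_v^2\le CT\qquad(T\ge1).
\end{equation}

Identify $B$ with a right half-plane by $\log\pi$, and let $\gamma\subset B$ be a horizontal ray. The simple curves $\pi F(\gamma)$ and $\pi F'(\gamma)$ tend to $\infty$, and they are disjoint or equal. Fix a large $t_0$. For $t>t_0$, follow $F(\gamma)$ and $F'(\gamma)$ from their last points on $\{\re=t_0\}$ to their next points on $\{\re=t\}$. These two crosscuts and their translates by $2\pi i\mathbb Z$ are pairwise disjoint or equal, so their vertical order is the same on both lines. Hence $F(B)$ and $F'(B)$ are joined by a segment of $\{\re=t\}$ whose length is bounded independently of $t$.

Reroute this segment along the boundaries of the lifted active $n$-holes that it meets. The degree of $f^n$ on these holes is bounded, so the logarithmic diameter of such a hole is at most $C\delta_v$ for every tile, of class $v$, that meets its boundary. For large $t$, Lemma~\ref{Lem:Chain} now gives a chain without repetitions whose classes all satisfy $\big|\log|v|-t\big|\le C\delta_v$. Its tiles lie in a subset of $B$ of bounded Euclidean diameter, so each class occurs at most $C$ times. By \eqref{Eq:Area} and the Cauchy--Schwarz inequality, for large $T$,
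\[
\frac1T\int_T^{2T}\sum_{|\log|v|-t|\le C\delta_v}w(v)\,dt\le\frac CT\sum_{T/2\le\log|v|\le3T}w(v)\delta_v\le\frac C{\sqrt T}.
\]
Choose $T$ large in terms of $\eps$. By local finiteness of the tiles, only finitely many chains arise for $t\in[T,2T]$. Add $F$ and $F'$ at their ends.
\end{proof}

\section{A priori bounds}\label{Sec:Bounds}

We now change the complex structure in the active components, and show that the extremal lengths of curves in $X$ stay bounded.

\begin{defn}[Deformation]
A \emph{deformation} is an orientation-preserving homeomorphism $\phi$ of $\C$, conformal on the passive components, such that $g=\phi\circ f\circ\phi^{-1}$ is holomorphic on $\C\sm\phi(\overline\cU)$.
\end{defn}

Nothing is required of $g$ on $\phi(\overline\cU)$. Let $X^\phi$ be $X$ with the complex structure pulled back by $\phi$. All branches are holomorphic on $\tilde X$ for this structure. The words \emph{bounded} and \emph{uniform} will mean independent of $\phi$.

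By a \emph{metric} we mean a Borel conformal metric $\rho$ on $X^\phi$. It defines a $\Gamma$-invariant path pseudo-distance $d_\rho$ on $\tilde X$, with values in $[0,\infty]$. Put
\[
\Lambda=\Lambda(\phi)=\sup_{\operatorname{area}(\rho)\le1}\ \inf_{x\in\tilde X}\ \max_{a\in\Sigma\cup\{c_0\}}d_\rho(x,ax).
\]
This number is finite: represent the generators by a bouquet of polygonal loops in $\phi(X)$, and average its $\rho$-length over small translations.

\begin{lemma}[Short peripheral loops]\label{Lem:Per}
For every metric $\rho$ of area at most $1$, there are points $x_i\in\tilde X$, one for each tame $i$, such that
\[
d_\rho(x_i,c_ix_i)\le C,\qquad d_\rho(x_0,x_i)\le C(1+\Lambda),\qquad d_\rho(x_0,\gamma x_0)\le C(1+\Lambda)\quad(\gamma\in S).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the hyperbolic metric on $X^\phi$ with geodesic boundary and a cusp at $\infty$. Its area is $2\pi(s-1)$. Applying the definition of $\Lambda$ to a multiple of $\rho+\sigma$, we find a point $x$ that is moved a $d_{\rho+\sigma}$-distance less than $L=C(1+\Lambda)$ by every element of $S$ and every $c_i$. It suffices to find, for each tame $i$, a point $x_i$ with $d_\rho(x_i,c_ix_i)\le C$ and $d_\rho(x,x_i)\le CL$. A short path from $x$ to $c_ix$ projects to an essential loop $\alpha$ in the annulus $\tilde X/\langle c_i\rangle$, of $(\rho+\sigma)$-length at most $L$.

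If $i\ge1$, then $\phi$ is conformal on the annulus $V_i\sm K_i$, so the corresponding boundary geodesic has bounded length. Let $\mathcal C$ be its standard collar, or the standard cusp neighborhood if $i=0$. It embeds both in $X$ and in $\tilde X/\langle c_i\rangle$. On the rest of the latter annulus we have $\sigma^2=dt^2+h(t)^2d\theta^2$, where $t$ is the distance to $\mathcal C$, $\theta\in\R/\mathbb Z$, and $h(t)\asymp e^t$. In particular, $\alpha$ lies in $\{t\le CL\}$.

The lifts of $\mathcal C$ to $\tilde X$ are disjoint and have definite width. By comparing areas, at most $Ce^j$ of them come within distance $j$ of a given point. So the projection of $\{t\le j\}$ to $X$ is at most $Ce^j$-to-one. Writing $\rho=u\sigma$, we obtain for $j\geq1$
\begin{equation}\label{Eq:Band}
\iint_{j-1\le t\le j}u\,dt\,d\theta\le C\Big(e^{-j}\iint_{j-1\le t\le j}u^2h\,dt\,d\theta\Big)^{1/2}\le C.
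\end{equation}

Conformally, $\mathcal C$ is a flat cylinder of circumference $1$ and height at least $c$. By the length--area inequality, we can cut it into cylinders of bounded height along circles of bounded $\rho$-length, using at least one circle. Each of these cylinders is crossed by a vertical segment of bounded $\rho$-length. If $\alpha$ meets one of the circles or lies in one of the cylinders, it is therefore within bounded $\rho$-distance of a circle. Otherwise $\alpha$ lies beyond the last circle. Since $(\tilde X,\sigma)$ is convex, each geodesic $\{\theta=\text{const}\}$ runs inside the annulus from that circle to $\alpha$. By \eqref{Eq:Band}, one of these segments has $\rho$-length at most $CL$. In all cases, we take $x_i$ on the lift of the circle so reached.
\end{proof}

\begin{thm}[A priori bounds]\label{Thm:Apriori}
The numbers $\Lambda(\phi)$ are bounded over all deformations $\phi$.
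\end{thm}

\begin{proof}
Fix $m$, put $\eps=m^{-1/2}$, and take $n$ and the chains given by Lemma~\ref{Lem:Many}. Constants $C_m$ may depend on $m$, but not on $\phi$ or on the metric. Constants $C$ do not depend on $m$.

Let $\rho$ be a metric of area at most $1$. In local coordinates of $X^\phi$, define
\[
\rho_n(z)^2=\sum_{f^n(z')=z}\frac{\rho(z')^2}{|(f^n)'(z')|^2}.
\]
This metric also has area at most $1$. Minkowski's integral inequality, applied along paths from $x$ to $x'$, gives
\begin{equation}\label{Eq:L2}
\sum_{\Gamma F}d_\rho(Fx,Fx')^2\le d_{\rho_n}(x,x')^2,
\end{equation}
where the sum runs over the classes of order $n$. Take the points $x_i$ that Lemma~\ref{Lem:Per} provides for $\rho_n$. Let $w(F)$ be the largest of the numbers $d_\rho(Fx_0,F\gamma x_0)$, $\gamma\in S$, and $d_\rho(Fx_0,Fx_i)$, $i$ tame. By \eqref{Eq:L2},
\[
\Big(\sum w^2\Big)^{1/2}\le L:=C(1+\Lambda),\qquad d_\rho(Fx_i,Fc_ix_i)\le C\quad(i\text{ tame}).
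\]
Hence a step from $F$ to $F'$ in a chain satisfies
\begin{equation}\label{Eq:Step}
d_\rho(Fx_0,F'x_0)\le
\begin{cases}
w(F),&F'\in FS,\\
C|k|,&F'=Fc_0^k,\\
w(F)+w(F')+C|k|,&F'=Fc_i^k,\ i\text{ tame}.
\end{cases}
\end{equation}

Write the members of each chain from Lemma~\ref{Lem:Many} as $F_j=\gamma_jF_j'$ with $\gamma_j\in\cN$ and $F_j'\in\cP$, where $\gamma_0=1$ and $\gamma_l=a$. Fix a principal branch $F_*$ of order $n$, and put $y=F_*x_0$. By Lemma~\ref{Lem:Rec} and \eqref{Eq:Step},
\begin{equation}\label{Eq:Close}
d_\rho(y,Fx_0)\le2\eps L+C_m
\end{equation}
whenever $F$ is $c_0F_*$ or one of the finitely many branches $F_j'$. In particular, this bounds $d_\rho(y,c_0y)$.

Let $a\in\Sigma$. Its $m$ chains have no classes in common, so $w\le\eps L$ on all members of one of them. For this chain, \eqref{Eq:Step} and \eqref{Eq:Close} give
\[
d_\rho(\gamma_jy,\gamma_{j+1}y)\le6\eps L+C_m.
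\]
The chain may be very long, but all $\gamma_j$ lie in $\cN$. After erasing loops from the sequence $(\gamma_j)$, at most $\#\cN$ steps remain. Thus $d_\rho(y,ay)\le\#\cN(6\eps L+C_m)$. Taking the supremum over $\rho$, we get
\[
\Lambda\le Cm^{-1/2}(1+\Lambda)+C_m.
\]
Since $\Lambda$ is finite, it remains to choose $m$ with $Cm^{-1/2}\le1/2$.
\end{proof}

\section{The bounded image theorem}\label{Sec:BI}

A complex structure on the members of $\cU$ determines one on $X$, much as in the definition of Thurston's skinning map. In this section we show that the image of this map is bounded, boundary values included.

\begin{thm}[Bounded image theorem]\label{Thm:BI}
There are $Q\ge1$ and a neighborhood $O$ of $\bigcup K_i$ with the following property. For every deformation $\phi$, with $g=\phi\circ f\circ\phi^{-1}$, there is a homeomorphism $\psi$ of $\C$ that is isotopic to $\phi$ relative to $\bigcup K_i$, is $Q$-quasiconformal on $X$, and satisfies $g\circ\psi=\psi\circ f$ on $O$.
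\end{thm}

\begin{proof}
Let $d_\phi$ be the distance on $\tilde X$ given by the complete hyperbolic metric of $X^\phi$.

\smallskip\noindent
\textsc{Claim I:} \textit{There is a point $o$ in the convex hull of the limit set of $\Gamma$ such that $d_\phi(o,\gamma o)\asymp1$ for each fixed $\gamma\ne1$, and $d_\phi(o,Fo)$ is bounded for each fixed branch $F$.}

Suppose that $\gamma$ has translation length $l>0$ and word length $|\gamma|$. Give $\tilde X/\langle\gamma\rangle$ the flat metric of circumference $1$, and push its area form forward to $X^\phi$. The resulting metric has area $\pi/l$, and $\gamma$ moves every point by at least $1$. So $l\le\pi|\gamma|^2\Lambda^2$, which is bounded by Theorem~\ref{Thm:Apriori}.

Representations with bounded translation lengths are bounded up to conjugacy \cite{Bes}. Thus some point $o$ is moved a bounded amount by the generators, and we may project $o$ to the convex hull. All limits of the pointed actions are discrete and faithful \cite{Jor}. Such a limit acts freely, which gives the lower bound for $d_\phi(o,\gamma o)$. It has no global fixed point at infinity, so any point that the generators move a bounded amount lies at bounded distance from $o$. For a generator $a$, write $aF=Fa'$. By the Schwarz lemma, $d_\phi(Fo,aFo)\le d_\phi(o,a'o)$. This proves Claim~I.

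\smallskip
For $i\ge1$, let $u_i$ map $\tilde X$ onto a strip $\{0<\im u<m_i\}$, conformally for $X^\phi$, so that $u_i\circ c_i=u_i+1$ and $u_i(\ell_i)=\R$. The translation length of $c_i$ is $\pi/m_i$, so $m_i\ge c$. Choose a branch $F_i$ of order one that maps $\ell_{i^*}$ to the $c_i$-invariant lift of the boundary of the $1$-hole containing $K_i$. Then $F_ic_{i^*}^{d_i}=c_iF_i$, and $F_i(\ell_{i^*})=\ell_i$ if $V_i$ is active. Choose points $p_i\in\ell_i$, independent of $\phi$, with $F_i(p_{i^*})=p_i$ in the active case. Normalize by $u_i(p_i)=0$, and put
\[
E_i=u_i\circ F_i\circ u_{i^*}^{-1},\qquad\tau_i=u_i(o).
\]

\noindent
\textsc{Claim II:} \textit{The numbers $\tau_i$ and $m_i$ are bounded.}

The function $E_i(u)-u/d_i$ has period $d_i$, and it is uniformly bounded on $\R$. In the active case this holds because $E_i$ is increasing on $\R$ and fixes $0$. In the passive case, $\phi$ is conformal on $V_i\sm K_i$. So $u_i$, written in the corresponding coordinate for $\phi=\mathrm{id}$, extends by reflection to a univalent function on a fixed domain, and fixes $0$ and $1$. It is therefore bounded on compact subarcs of $F_i(\ell_{i^*})$.

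By Cauchy's theorem, the mean of $E_i(u)-u/d_i$ over $[\tau_{i^*},\tau_{i^*}+d_i]$ equals its mean over $[0,d_i]$, and so is bounded. Since $d_\phi(o,c_jo)\asymp1$ and $m_j\ge c$, the hyperbolic density of the $j$th strip at $\tau_j$ is comparable to $1$. Hence the first of these segments has bounded hyperbolic length. By Claim~I, its image under $E_i$ lies at bounded hyperbolic distance from $\tau_i$, and thus at bounded Euclidean distance. We conclude that
\[
\tau_i=\tau_{i^*}/d_i+O(1).
\]
The product of the degrees along each cycle is at least $2$, so all $\tau_i$ are bounded. Finally, $\im\tau_i\ge m_i/2$ because $o$ lies in the convex hull. This proves Claim~II.

\smallskip
Since $f$ is expanding on the boundaries of the active holes, there are unique increasing homeomorphisms $h_i$ of $\R$, for $V_i$ active, that commute with $u\mapsto u+1$ and satisfy
\begin{equation}\label{Eq:Lin}
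E_i(h_{i^*}(u))=h_i(u/d_i).
\end{equation}
The parametrization $u_i^{-1}\circ h_i$ of $\ell_i$ does not depend on $\phi$.

\smallskip\noindent
\textsc{Claim III:} \textit{The $h_i$ extend to uniformly quasiconformal embeddings of a fixed strip $\{0\le\im u\le c\}$ into $\{0\le\im u<m_i/2\}$ that commute with $u\mapsto u+1$ and satisfy \eqref{Eq:Lin}.}

Let $E=E_i\circ E_{i^*}\circ\cdots$ be a composition of $n$ of our maps, defined on the $j$th strip, and let $D$ be the product of the corresponding degrees. The lower half of the $j$th strip covers an embedded annulus in $X$, whose preimage under $f^n$ adjacent to $K_i$ is again an embedded essential annulus. So $E$ is injective on this half-strip. By reflection and the Koebe theorem, $E$ has uniformly bounded distortion on real intervals of bounded length.

Given adjacent intervals $I,J$ of equal length at most $1$, choose $n$ so that $1\le D|I|\le\max d_k$. Then $h_j(DI)$ and $h_j(DJ)$ have lengths between $1$ and $\max d_k$, and $E$ maps them onto $h_i(I)$ and $h_i(J)$. Hence $h_i$ is uniformly quasisymmetric. It follows that, for some uniform $n$, the map $E$ sends unit intervals to intervals so short that $|E'|\le1/2$ on $\R$.

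Thus, along each cycle, the return map given by the $E_i^{-1}$ lies in a compact family of expanding real-analytic circle coverings. We now apply the usual construction of an external conjugacy \cite{DH}. In a suitable analytic coordinate, the inverse of such a covering strictly contracts a strip about $\R$, and so do the inverses of all nearby coverings. We define the conjugacy with the linear model smoothly on a fundamental annulus, with locally uniform dilatation, and extend it by the functional equation. By uniqueness, its boundary values are $h_i$. Compactness of the family makes the constants uniform, and \eqref{Eq:Lin} defines the extensions for the remaining indices. This proves Claim~III.

\smallskip
By Claims I and II, each closed geodesic of $X^\phi$ has bounded length, and the boundary geodesics have lengths bounded below. So the marked surfaces $X^\phi$ lie in a compact subset of the reduced Teichm\"uller space. In other words, there is a uniformly quasiconformal map $\alpha\colon X\to X^\phi$ homotopic to the identity. Its equivariant lift sends a fixed base point to within bounded distance of $o$, by the proof of Claim~I. By Claim~II, in the strip coordinates this lift moves points near $\R$ by a bounded amount.

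Near $\ell_i$ we have a second uniformly quasiconformal map to $X^\phi$. It is the identity of $\tilde X$ if $V_i$ is passive, and it is given in the strip coordinates by $h_i\circ(h_i^{\mathrm{id}})^{-1}$ if $V_i$ is active. It fixes $\ell_i$ pointwise, and it commutes with $c_i$. Both maps range over compact families. So we can interpolate periodically, with bounded dilatation, between the second map on a thin fixed strip and the lift of $\alpha$ outside a wider one.

After this modification, $\alpha$ extends by the identity over the holes and commutes with $f$ on a fixed neighborhood of them. Its equivariant lift fixes every $\ell_i$, $i\ge1$, pointwise, so $\alpha$ is isotopic to the identity relative to the holes. Put $\psi=\phi\circ\alpha$.
\end{proof}

For $\phi=\mathrm{id}$, Claim III gives quasiconformal maps $e_U$ from an annulus $\{1\le|\zeta|<r_0\}$ onto outer collars of the curves $\partial U$, $U\in\cU$. Near the unit circle they satisfy
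\begin{equation}\label{Eq:e}
f\circ e_U(\zeta)=e_{U^*}(\zeta^{d_U}).
\end{equation}

\section{Limits of deformations}\label{Sec:Limits}

The goal of this section is to show that sequences of deformed maps have limits, and that the limits retain the dynamics of $f$ on $Z$. We use the following standard consequence of the extension theorem for quasisymmetric maps between quasicircles.

\begin{itemize}
\item[(E)] Let $A\subset\C$ be an annulus of modulus at least $m$. A $Q$-quasiconformal embedding $A\to\C$ that preserves inside and outside agrees on the core curve with a $Q'(Q,m)$-quasiconformal homeomorphism of $\C$.
\end{itemize}

Fix $U_0\in\cU$. We normalize deformations by $0\in\phi(\overline{U_0})$ and $\diam\phi(U_0)=1$.

\begin{thm}[Compactness]\label{Thm:Limit}
Let $\phi_k$ be normalized deformations, let $g_k=\phi_k\circ f\circ\phi_k^{-1}$, and let $\psi_{k,0}$ be the maps given by Theorem~\ref{Thm:BI}. Along a subsequence, the following hold.
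\begin{enumerate}
\item The maps $\psi_{k,0}$ converge on $X$ to a quasiconformal embedding $\psi_0$. We write $K'_U$ for the component of $\C\sm\psi_0(X)$ that corresponds to $U\in\cU$.
\item The maps $g_k$ converge locally uniformly on $\C\sm\bigcup K'_U$ to a holomorphic map $g$ with an essential singularity at $\infty$, and $g\circ\psi_0=\psi_0\circ f$ in $X$ near each $\partial U$.
\item A homeomorphism, conformal on $\Int Z$, conjugates $f|_Z$ to $g|_{Z'}$, where $Z'$ is the set of points that never reach $\bigcup K'_U$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of parts (1) and (2)]
Let $Y_n$ be the complement of the active $n$-holes, so that $Z=\bigcap Y_n$. Lifting the isotopy from $\phi_k$ to $\psi_{k,0}$ gives homeomorphisms $\psi_{k,n}$ with $g_k\circ\psi_{k,n+1}=\psi_{k,n}\circ f$. The map $\psi_{k,n}$ equals $\phi_k$ on the $n$-holes and is $Q$-quasiconformal on $Y_n$. It agrees with $\psi_{k,n+1}$ on a neighborhood of the $n$-holes that does not depend on $k$.

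The image under $\psi_{k,0}$ of a fixed collar of $\partial U_0$ has bounded modulus, so the image of its core curve has diameter comparable to $1$. Hence a subsequence of $\psi_{k,0}$ converges to an embedding. By a diagonal argument, each $\psi_{k,n}$ converges on $Y_n$ to a quasiconformal embedding $\psi_n$. Put $Y_n'=\psi_n(Y_n)$.

Surround the active holes by thin disjoint collars. For fixed $n$, their preimages under $f^n$ are collars of the active $n$-holes with moduli bounded below. By (E), we can modify $\psi_{k,n}$ inside the core curves to get homeomorphisms of $\C$ with dilatation bounded independently of $k$. We may assume that these converge to a quasiconformal homeomorphism $\theta_n$ of $\C$. Consequently, $\C\sm Y_n'$ is a locally finite union of disjoint continua $H'$, one for each active $n$-hole $H$, and $H'$ does not depend on $n$.

On $Y_1'$ we have $g_k\to g:=\psi_0\circ f\circ\psi_1^{-1}$. By the maximum principle, the convergence extends over each $H'$ with $H$ non-periodic, and $g(H')\subset f(H)'$. The map $g$ takes some values on sequences tending to $\infty$, so $\infty$ is an essential singularity. This proves (1) and (2). It also shows that $Z'=\bigcap Y'_n$.
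\end{proof}

\begin{proof}[Proof of part (3)]
We use a pullback argument. Some care is needed, because $g$ need not be uniformly expanding. Put $X'=\psi_0(X)$. The maps $\psi_n\colon X\cap Y_n\to X'$ are homotopic to each other, on their common domains, relative to neighborhoods of $\partial X$, since this holds for the $\psi_{k,n}$. The same is true of their inverses. We measure the distance between the values of two such maps by the geodesic that is homotopic to the track of the homotopy. Tracks lift to tracks under $f$ and $g$.

\smallskip\noindent
\textsc{Claim I:} \textit{For $m\le n$ we have $d_W(\psi_m^{-1},\psi_n^{-1})\le C\lambda^{-m}$ on $Y'_n\cap X'$.}

By expansion, it suffices to treat $m=0$ and $n=1$. The distance vanishes near the holes. It is bounded near each of the other active $1$-holes, since there both maps take values in relatively compact disks of $X$. So it is bounded on bounded sets. Near $\infty$, the maps $\psi_1^{-1}$ and $\theta_1^{-1}$ differ only within disks of bounded $W$-diameter. The quasiconformal germ $\theta_1^{-1}\circ\psi_0$ moves points of the cusp a bounded hyperbolic distance. This proves the claim.

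\smallskip
Say that $z$ is \emph{$\delta$-far} if its $W$-distance from the holes is at least $\delta$.

\smallskip\noindent
\textsc{Claim II:} \textit{If $z\in Y_n$ is $\delta$-far, then $d_{X'}(\psi_0(z),\psi_n(z))\le C_\delta$, independently of $n$.}

Choose $m_\delta$ with $C\lambda^{-m_\delta}<\delta/2$, and put $m=\min(n,m_\delta)$. By Claim~I, $\psi_n(z)=\psi_m(z')$ for a $\delta/2$-far point $z'$. Since $\psi_m$ is injective and equals $\psi_0$ near the holes, the point $\psi_0^{-1}\psi_n(z)$ is $\delta'$-far, with $\delta'$ depending only on $\delta$. Its track to $z$ has bounded $W$-length, and so is homotopic to a path of bounded hyperbolic length in $X$. The claim follows because $\psi_0\colon X\to X'$ is quasiconformal.

\smallskip
The covering $g\colon g^{-1}(X')\to X'$ does not contract the hyperbolic metric of $X'$, and it expands by a definite factor at points within a given distance of $X'\sm g^{-1}(X')$. Every point near $\infty$ is within bounded $W$-distance of a $1$-hole, since otherwise the expansion of $f$ would not be uniform. By Claim~I, the images under $\psi_0$ of $\delta$-far points are therefore within bounded distance of $X'\sm g^{-1}(X')$.

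Let $z\in Z\cap J(f)$. By \eqref{Eq:e}, there is $\delta>0$ such that $f^j(z)$ is $2\delta$-far for infinitely many times $j_1<j_2<\cdots$. Fix $\nu$, let $n\ge j_\nu$, and let $z'\in Y_n$ lie in a neighborhood of $z$ so small that its iterates at the times $j_1,\dots,j_\nu$ are $\delta$-far. The track from $\psi_{j_\nu}(z')$ to $\psi_n(z')$ is a lift under $g^{j_\nu}$ of a track of length at most $C_\delta$. By Claim~II and the preceding paragraph, the lift is contracted by a definite factor $\kappa<1$ at each of the times $j_1,\dots,j_{\nu-1}$. So its length is at most $C_\delta\kappa^{\nu-1}$. Hence the limit
\[
\Phi(z)=\lim_{n\to\infty,\ Y_n\ni z'\to z}\psi_n(z')
\]
exists in $X'$. In passive components, the $\psi_n$ are locally eventually equal to one conformal map, so the limit exists there too. Thus $\Phi\colon Z\to Y_0'$ is continuous and conformal on $\Int Z$. It satisfies $g\circ\Phi=\Phi\circ f$, and so $\Phi(Z)\subset Z'$.

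By Claim~I, $\Pi=\lim\psi_n^{-1}$ is continuous on $Z'$, and $\Pi\circ\Phi=\mathrm{id}$. If $\Pi(w)\in Z$, then $\Phi(\Pi(w))=w$ by the definition of $\Phi$. It remains to exclude that $\Pi(w)$ lies on the boundary of an active component. After iterating, we may suppose that $\Pi(w)\in\partial U$ with $U\in\cU$.

Let $N\subset X$ be a union of thin collars of the active holes, and let $N_n$ be the component of $f^{-n}(N)$ adjacent to $\partial U$. Then $\psi_n=\psi_0$ on $N_n$, and $N_n$ shrinks to $\partial U$. The orbit of $w$ avoids the passive holes, so by part (2) there is $\delta>0$ such that $\psi_0^{-1}g^n(w)$ is $\delta$-far for infinitely many $n$. For these $n$, the track from this point to $f^n\Pi(w)\in\partial X$ has bounded $W$-length. It is therefore homotopic to a path of bounded length in $X$ followed by a path in $N$. Lift by $f^n$ and apply $\psi_n$. We find that $w$ is within bounded $X'$-distance of $\psi_0(N_n)$. This is impossible, since these sets leave every compact subset of $X'$.
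\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Carpet}]
Let $\cU$ consist of all periodic components. There are no passive components, so every quasiconformal conjugacy from $f$ to an entire function is a deformation. Apply Theorem~\ref{Thm:Limit}, and use the maximum principle to extend the convergence over the sets $K'_U$.
\end{proof}

\section{Tuning}\label{Sec:Tuning}

Every full continuum is a decreasing limit of analytic disks, and an analytic disk can be inserted by an ordinary quasiconformal deformation. Uniform bounds let us pass to the limit.

\begin{proof}[Proof of Theorem~\ref{Thm:Tuning}]
For $t>1$, let $L_{U,t}\supset L_U$ be the closed disk bounded by $\beta_U(\{|\zeta|=t\})$. Since $U$ is a quasidisk, the boundary map $e_U(\zeta)\mapsto\beta_U(t\zeta)$ is quasisymmetric, and it extends to a quasiconformal map $q_{U,t}\colon\overline U\to L_{U,t}$. Pull back the Beltrami coefficients of these maps to all active components by the maps of first entry into $\cU$, and extend by zero. The resulting coefficient is invariant under $f$ outside $\overline\cU$. So its normalized integrating map $\phi_t$ is a deformation.

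Let $\psi^t$ be the map that Theorem~\ref{Thm:BI} associates with $\phi_t$. Define
\[
\chi_{U,t}=\phi_t\circ q_{U,t}^{-1}\ \text{ on }L_{U,t},\qquad
\chi_{U,t}(\beta_U(t\zeta))=\psi^t(e_U(\zeta))\ \text{ for }1\le|\zeta|<r_0.
\]
The definitions agree on the analytic curve $\partial L_{U,t}$, and the first is conformal. Thus $\chi_{U,t}$ is a quasiconformal embedding whose dilatation is bounded in terms of $f$.

Apply Theorem~\ref{Thm:Limit} along a sequence $t\to1$. We may assume that $\chi_{U,t}$ converges on a neighborhood of $L_U$ to a quasiconformal embedding $\chi_U$, with $\chi_U\circ\beta_U=\psi_0\circ e_U$ on $\{1<|\zeta|<r_0\}$. By (E), a restriction of $\chi_U$ to a smaller neighborhood extends to $\C$ with uniform dilatation. We have $\chi_U(L_U)=K'_U$, so $g$ is an insertion by Theorem~\ref{Thm:Limit} and \eqref{Eq:e}. The derivatives $\bar\partial\chi_{U,t}$ vanish on $L_U$ and converge weakly in $L^2_{\mathrm{loc}}$, so the insertion is hybrid.

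In the polynomial case, the map $\chi_{U^*}\circ P_U\circ\chi_U^{-1}$ is quasiregular near $K'_U$. It agrees with $g$ off $K'_U$, and it is conformal almost everywhere on $K'_U$. Hence it is holomorphic, and it extends $g$.
\end{proof}

We record an application to degenerate Kleinian groups. Let $G$ be a Fuchsian closed surface group. By \cite[Theorem~B]{LMMb}, there is a piecewise M\"obius circle covering $\mathcal H_G$, of some degree $d$, that has pieces in $G$ and is orbit equivalent to $G$ on a set of full measure. Moreover, a quasiconformal map $\kappa\colon\D^*\to\D$ conjugates $\zeta^d$ to $\mathcal H_G$ on a pinched neighborhood of the circle.

\begin{cor}\label{Cor:Klein}
Let $\omega G\omega^{-1}$ be any Kleinian group in the closure of the Bers slice of $G$, where $\omega$ maps $\D$ conformally onto an invariant component. For every $f\in\Ka(d)$, there are an insertion $g$ into $f$ and a quasiconformal homeomorphism of $\Cc$ with the following properties. It maps $\Cc\sm\omega(\D)$ onto the inserted continuum, it is conformal almost everywhere on that set, and it conjugates $\omega\circ\mathcal H_G\circ\omega^{-1}$ to $g$ on a pinched collar.
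\end{cor}

\begin{proof}
There is a quasiconformal map $\Xi$, conformal almost everywhere off $\omega(\D)$, such that $\beta=\Xi\circ\omega\circ\kappa$ is conformal and fixes $\infty$. Apply Theorem~\ref{Thm:Tuning} to $\beta$, and take $\chi_U\circ\Xi$.
\end{proof}

\section{Limits realized as correspondences}\label{Sec:Corr}

Let $f\in\Ka(d)$, $\cU=\{U\}$ and $G\in\Ga(d)$. We first list what we need from \cite{DMP}.

By \cite[Theorem~4.1]{DMP} and its proof, the conformal combination is a holomorphic map $g\colon\C\sm\tilde T\to\C$, where $\tilde T\subset\tilde U$ is a topological polygon with $p$ vertices on $\partial\tilde U$. In $\tilde U$ it is conformally conjugate to $F_G$. Outside $\tilde U$ it equals $\phi\circ f\circ\phi^{-1}$, for a homeomorphism $\phi$ that maps $U$ onto $\tilde U$ and is conformal on the passive components. In particular, $\phi$ is a normalized deformation.

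By \cite[Theorem~5.1]{DMP}, the function $\fh=\fh_G$ maps a closed, piecewise analytic Jordan disk $\mathcal V\ni0$ homeomorphically onto $\Cc\sm\tilde T$, with a pole at $0$. The involution $\eta$ exchanges the two sides of $\partial\mathcal V$, and $\fh\circ\eta=g\circ\fh$ on $\mathcal V\sm\{0\}$. By the proof of that theorem, the $p$ points of $\partial\mathcal V$ over the vertices of $\tilde T$ are critical points of $\fh$, and $\eta$ permutes them. Finally, write $d+1=\nu p$. By \cite[Lemma~6.4]{DMP}, some point of $\tilde U$ has $p$ preimages of local degree $\nu$ in the union of $\mathcal V\cap\fh^{-1}(\tilde U)$ and its image under $\eta$.

\subsection{Uniform straightening}

Let $\psi$ be the map that Theorem~\ref{Thm:BI} associates with $\phi$. By (E), there is a uniform $r>1$ such that $\psi\circ e_U$, restricted to $\{1<|\zeta|<r^d\}$, extends to a uniformly quasiconformal map $\kappa\colon\D^*\to\Cc\sm\cl\tilde U$ fixing $\infty$. We may assume that $g\circ\kappa(\zeta)=\kappa(\zeta^d)$ for $1<|\zeta|<r$.

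By the measurable Riemann mapping theorem, there is a uniformly quasiconformal homeomorphism $\chi$ such that $\chi^{-1}$ is conformal almost everywhere on $\cl\tilde U$, and $\beta=\chi^{-1}\circ\kappa$ is conformal with $\beta(\zeta)=\zeta+O(1/\zeta)$. Put $L=\chi^{-1}(\cl\tilde U)$. Define $P=\chi^{-1}\circ g\circ\chi$ on $L\sm\chi^{-1}(\tilde T)$, and $P(\beta(\zeta))=\beta(\zeta^d)$ outside $L$. The first formula remains valid on $\beta(\{1<|\zeta|<r\})$. So $P$ is quasiregular and conformal almost everywhere, hence holomorphic. It is the conformal mating of $z^d$ and $F_G$ constructed in \cite{MM,LLM}.

Pull back the Beltrami coefficient of $\chi^{-1}$ by $\fh|_{\mathcal V}$, and extend it to be $\eta$-invariant. Let $\xi^{-1}$ be its integrating map fixing $0$, $1$ and $\infty$. Then $\xi$ is uniformly quasiconformal and commutes with $\eta$. Put $R=\chi^{-1}\circ\fh\circ\xi$ on $\xi^{-1}(\mathcal V)$, and $R=P\circ R\circ\eta$ on the complement. Let $b=(R|_{\xi^{-1}(\mathcal V)})^{-1}\circ\beta$. The disk $\mathcal B=b(\D^*)$ is disjoint from $\eta(\mathcal B)$, and the relation $\fh\circ\eta=g\circ\fh$ gives
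\begin{gather}
R\circ b=\beta,\qquad R\circ\eta\circ b(\zeta)=\beta(\zeta^d),\label{Eq:R}\\
\fh\circ\xi=\chi\circ R\ \text{ off }\eta\circ b(\{|\zeta|\ge r\}),\qquad
\fh\circ\xi\circ\eta\circ b=g\circ\chi\circ\beta\ \text{ on }\D^*\sm\{\infty\}.\label{Eq:h}
\end{gather}
In particular, $R$ is quasiregular and conformal almost everywhere. So it is rational, with a simple pole at $0$, a pole of order $d$ at $\infty$, and no other poles. This is the map $R_G$, in the normalization meant in the Main Theorem.

The next lemma gives a short proof of the compactness of the algebraic slice; compare \cite[Theorem~A]{LMMa}.

\begin{lemma}\label{Lem:Res}
The residue $a$ of $R$ at $0$ satisfies $|a|^{d-1}=d^{-\nu}$, and $R(z)\sim a^dz^d$ at $\infty$.
\end{lemma}

\begin{proof}
The second statement follows from \eqref{Eq:R}. By \eqref{Eq:h} and the facts listed above, $R(z)=v+a^dq(z)^\nu/z$ for some $v\in\Int L$ and some monic polynomial $q$ of degree $p$. In addition, $R$ has $p$ critical points outside $R^{-1}(v)$ that are permuted by $\eta$. These must be the roots of $\nu zq'-q$, a polynomial with leading coefficient $d$ and constant term $-q(0)$. Their product is $\pm1$, so $|q(0)|=d$. Finally, $a=a^dq(0)^\nu$.
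\end{proof}

\subsection{Proof of the Main Theorem}

Apply the construction to each $G_k$, and pass to subsequences as needed. The maps $\beta_k$ converge because they are normalized and univalent. So do the $b_k$, since they omit $\infty$ and satisfy $b_k(\zeta)\sim a_k/\zeta$, with $|a_k|$ given by Lemma~\ref{Lem:Res}. By \eqref{Eq:R}, the Laurent polynomials $R_k$ converge near $0$, and hence everywhere. By Lemma~\ref{Lem:Res}, their limit has degree $d+1$. The normalized, uniformly quasiconformal maps $\chi_k$ and $\xi_k$ converge to quasiconformal homeomorphisms.

Denote the limits by $\beta$, $b$, $R$, $\chi$ and $\xi$, and now put $L=\Cc\sm\beta(\D^*)$ and $\mathcal B=b(\D^*)$. We have $\chi\circ\beta=\psi_0\circ e_U$ near the unit circle, so $\chi(L)=K'_U$. By Theorem~\ref{Thm:Limit}, the maps $g_k$ converge on $\C\sm\chi(L)$ to an insertion $g$ of $(L,\beta)$ into $f$.

The two formulas in \eqref{Eq:h} now show that $\fh_{G_k}$ converges locally uniformly on $\C$, and that \eqref{Eq:R} and \eqref{Eq:h} hold for the limit $\fh$. By the first formula, $\fh$ has a simple pole at $0$. By the second, it has an essential singularity at $\infty$. Together they show that it has no other poles.

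The disks $\mathcal B$ and $\eta(\mathcal B)$ are disjoint. By \eqref{Eq:R} and a count of degrees, their union is $R^{-1}(\Cc\sm L)$. Put $\pmb M=\xi(R^{-1}(L))$. Since $\xi$ commutes with $\eta$, and $\fh\circ\xi=\chi\circ R$ on a neighborhood of $R^{-1}(L)$, we obtain (3).

The restriction $\fh_0$ of $\fh$ to $\xi(\mathcal B)$ is a conformal map onto $\Cc\sm\chi(L)$, and $\fh\circ\eta=g\circ\fh_0$ on $\xi(\mathcal B)\sm\{0\}$. Put $\pmb{\mathcal R}_0=\fh_0^{-1}(Z')$. The forward branch $\fh_0^{-1}\circ\fh\circ\eta$ on this set is conjugate to $g|_{Z'}$. So (2) follows from Theorem~\ref{Thm:Limit}(3).

Since $g^{-1}(Z')=Z'$, we have $\fh^{-1}(Z')=\pmb{\mathcal R}_0\cup\eta(\pmb{\mathcal R}_0)$. This set is $\eta$-invariant and is a union of fibers of $\fh$, so it is fully invariant. It is disjoint from $\pmb M$. If $z\in\xi(\mathcal B)\sm\{0\}$ is not in $\pmb{\mathcal R}_0$, then the $g$-orbit of $\fh(z)$ reaches $\chi(L)=\fh(\pmb M)$. So some forward orbit of $z$ reaches $\pmb M$. As $\eta$ conjugates $\fC_\fh$ to its inverse, some backward orbit of $\eta(z)$ does as well. This proves (1). \qed

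\begin{question}
The bound on the number of critical points in a Fatou component enters Lemmas~\ref{Lem:Many} and~\ref{Lem:Rec} and the construction of the maps $\theta_n$. Do Theorems~\ref{Thm:Tuning} and~\ref{Thm:BI} hold for all hyperbolic entire maps with bounded Fatou components?
\end{question}

\end{document}
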